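\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\swap}{\mathit{swap}}
\newcommand{\as}{\texttt{AS}}

\title{Extended Justified Representation in Rank Aggregation:\\ Impossibility and Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When weighted rankings are merged into one, proportionality asks that a group of weight $\alpha$ gets its way on an $\alpha$ fraction of the pairwise comparisons. Lederer showed that proportional justified representation can always be achieved in this setting and asked about extended justified representation (EJR) and the core. We answer both questions in the negative: there are profiles for which no ranking satisfies EJR, and so the core can be empty. The violation is a constant fraction of all comparisons, and it persists for lotteries over rankings. We then show that EJR can be approximated well. As the number of candidates grows, a polynomial-time rule gives cohesive groups $\frac89-o(1)$ of their entitlement and is exactly core-stable against all groups of weight up to $\frac12-o(1)$. Lotteries can achieve the factor $0.97$. Finally, up to lower-order terms, the full entitlement can be guaranteed as an average utility to all cohesive groups of weight at most $\alpha$ if and only if $\alpha\le\frac12$.
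\end{abstract}

\section{Introduction}

Suppose that a department has to rank its job applicants, and that its members fall into two camps with roughly opposite views. The members of a camp do not submit identical rankings, but they agree on most pairs of applicants. If the camps make up $90\%$ and $10\%$ of the department, a fair compromise should agree with a member of the first camp on about $90\%$ of the pairs and with a member of the second on about $10\%$. The same demand arises when products are sorted by several weighted criteria, or when AI models are ranked on families of related benchmarks.

The study of such proportional \emph{social welfare functions (SWFs)} was started by \citet{LPW24}. \citet{Led25} then connected it to approval-based committee voting, by reading a ranking as a ballot that approves $\binom m2$ ordered pairs of the $m$ candidates. His Flow-adjusting Borda rule satisfies proportional justified representation (PJR), and even a strengthening of it. However, PJR credits a group with a comparison as soon as any one of its members agrees with it. Every single member may therefore receive much less than the share of the group.

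In committee voting, this weakness is addressed by \emph{extended justified representation (EJR)} and by the \emph{core} \citep{ABC17}. EJR committees always exist, and \citet{BGP26} recently proved the same for the core. Whether these two axioms can be met in rank aggregation is the first open problem of \citet{Led25}. A positive answer looks plausible, since rankings differ from committees of pairs only in having to be linear orders, and this constraint is no obstacle to PJR.

\paragraph{Our Contribution.}
We show that the answer is negative, and we bound how much of the two axioms can be recovered. Let $K=\binom m2$. A group is \emph{$\ell$-cohesive} if it has weight at least $\ell/K$ and its members agree on at least $\ell$ pairs. EJR requires that some member of each such group shares $\ell$ pairs with the output.
\begin{itemize}
\item Our main result is that \emph{EJR is unsatisfiable, and hence the core can be empty} (Theorem~\ref{thm:main}). There is a constant $\varepsilon>0$ such that, for every large $m$, some profile forces every ranking to leave all members of some $\ell$-cohesive group with utility at most $\ell-\varepsilon K$. This also rules out EJR up to one pair, up to one candidate, or up to any $o(m^2)$ term. The result extends to lotteries that are evaluated by expected utility.

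\item We introduce the \emph{Anchored Shuffle rule}, a deterministic polynomial-time SWF that satisfies EJR up to a factor of $\frac89-o(1)$ (Theorem~\ref{thm:as}). For large $m$, no group of weight at most $\frac12-o(1)$ can block its output. In comparison, the bounds of \citet{Led25} yield a factor of about $\frac14$, and a uniformly random ranking yields about $\frac12$.

\item For the average utility of cohesive groups, we find a sharp threshold. An average of $\ell-o(m^2)$ can be guaranteed for all $\ell\le\alpha K$ if and only if $\alpha\le\frac12$ (Theorem~\ref{thm:avg}).

\item For every $m$, some lottery satisfies EJR up to a factor of $0.97$ (Proposition~\ref{prop:lottery}). The best factor for lotteries thus lies in $[0.97,1)$. Moreover, a single ranking can approximate the core within $\frac23-o(1)$ (Proposition~\ref{prop:core}).
\end{itemize}
Our counterexamples are very large and our $\varepsilon$ is very small; see Remark~\ref{rem:size}. They exclude any SWF that satisfies EJR in general, but they say nothing about elections with few candidates.

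\paragraph{Related Work.}
Our model and the translation of committee axioms to rankings are taken from \citet{LPW24} and \citet{Led25}. \citet{ALS26} extend Lederer's PJR-type axioms to utilities that emphasize the top of the ranking. They obtain impossibilities when the position weights fall very steeply, whereas ours holds for the standard unweighted utility. Proportionality for the prefixes of a ranking \citep{SLB17} is a different requirement from the one studied here. PJR and the average utility of cohesive groups go back to \citet{SEL17}.

Without transitivity, our problem becomes one of deciding independent binary issues \citep{FKP20,SG22}. There, EJR can be met up to a single decision \citep[see also][]{CGN24}, so transitivity is responsible for the gap in Theorem~\ref{thm:main}. Analogues of EJR are known to fail for issues with more than two options \citep{CGP24} and under suitably designed feasibility constraints \citep{CGN24}. Those examples do not concern rankings. \citet{MPS24} treat general constraints with axioms that lower the entitlement of a group according to the constraints.

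Some of our tools have precedents elsewhere. Layered partial orders built from expanders appear in work of \citet{Fox06} on Dilworth's theorem, and \citet{NV01} use sparse random graphs to show that relaxations of the linear ordering problem are weak. The shuffle in our rule is the asymmetric version of the single-shelf shuffle \citep{DFH13,Kub26}.

\section{Preliminaries}

There are $m\ge2$ candidates, and $K=\binom m2$. A \emph{ranking} is a strict linear order of the candidates. A \emph{profile} $R$ gives each ranking $\succ$ a weight $R({\succ})\ge0$, with total weight $1$. An \emph{input ranking} is one of positive weight. Algorithms receive the list of input rankings with their rational weights. An SWF maps each profile to an output ranking $\rhd$.

A \emph{group} is a non-zero subprofile, that is, a function $S$ with $0\le S({\succ})\le R({\succ})$ whose \emph{size} $|S|=\sum_{\succ}S({\succ})$ is positive. Its \emph{members} are the rankings with $S({\succ})>0$.

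Let $A({\succ})=\{(x,y):x\succ y\}$. The \emph{utility} of $\succ$ for $\rhd$ is $u({\succ},\rhd)=|A({\succ})\cap A(\rhd)|$. The \emph{swap distance} $\swap({\succ},\rhd)=K-u({\succ},\rhd)$ is a metric. A \emph{lottery} $p$ is a probability distribution over rankings, and $u({\succ},p)$ and $\swap({\succ},p)$ denote expectations. We regard a ranking as a special lottery.

We use the following inequality of \citet{McD89}. Let $f$ be a function of independent random variables, and suppose that changing the $i$-th variable changes $f$ by at most $c_i$. Then, for every $a>0$,
\begin{equation}\label{eq:mcd}
\max\bigl\{\Pr[f\ge\E f+a],\ \Pr[f\le\E f-a]\bigr\}\le\exp\Bigl(-2a^2\big/\textstyle\sum_i c_i^2\Bigr).
\end{equation}

\subsection{Proportionality Axioms}

For $\ell\in\{1,\dots,K\}$, a group $S$ is \emph{$\ell$-cohesive} if $|S|\ge\ell/K$ and the sets $A({\succ})$ of its members have at least $\ell$ common elements. PJR requires that $A(\rhd)$ contains $\ell$ elements of the union of these sets. EJR asks that a single member is this well represented. We state it with an approximation factor $c\in(0,1]$.

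\begin{definition}[Extended Justified Representation]
A ranking $\rhd$ satisfies \emph{$c$-EJR} for a profile if, for every $\ell$, each $\ell$-cohesive group has a member $\succ$ with $u({\succ},\rhd)\ge c\ell$. EJR is $1$-EJR.
\end{definition}

The core drops cohesiveness and lets a group propose any consistent set of comparisons that its weight can pay for. Formally, a \emph{deviation} of a group $S$ is a set $T$ with $|T|\le|S|K$ such that $T\subseteq A(\rhd')$ for some ranking $\rhd'$.

\begin{definition}[Core]
A ranking $\rhd$ is in the \emph{$c$-core} if, for every group $S$ and every deviation $T$ of $S$, some member $\succ$ of $S$ has $u({\succ},\rhd)\ge c\,|A({\succ})\cap T|$. The core is the $1$-core. A group that violates the condition for $c=1$ \emph{blocks} $\rhd$.
\end{definition}

Both definitions apply to lotteries through expected utilities. Every element of the $c$-core satisfies $c$-EJR, because an $\ell$-cohesive group can deviate to $\ell$ of its common pairs.

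\begin{example}
Let the rankings $x_1,x_2,x_3,x_4$ and $x_2,x_1,x_4,x_3$ have weight $\frac12$ each. Each of them is $3$-cohesive on its own, and together they are $4$-cohesive. The output $x_1,x_4,x_3,x_2$ gives both a utility of $3$, and four of its pairs are supported by at least one of them. It therefore satisfies PJR but fails EJR.
\end{example}

\section{Layered Profiles and EJR}

This section proves our main result.

\begin{theorem}\label{thm:main}
There are constants $\varepsilon>0$ and $m_0$ such that, for every $m\ge m_0$, some profile on $m$ candidates has the following property. For every lottery $p$, there is an $\ell$ and an $\ell$-cohesive group all of whose members satisfy
\[u({\succ},p)\le\ell-\varepsilon K.\]
In particular, for every $c>1-\varepsilon$, no ranking or lottery satisfies $c$-EJR, and the $c$-core is empty.
\end{theorem}

The profile consists of a majority and a minority whose entitlements add up to exactly $K$. If one camp were the exact reverse of the other, their average utilities would also add up to $K$. We perturb the majority by letting it occasionally invert pairs from a sparse set of \emph{linked} pairs. Since this set is sparse, the majority remains cohesive. But the two average utilities now add up to $K$ or more only if the output inverts at least half of the linked pairs. The links are pseudorandom, so a transitive output can do this only by inverting many other pairs, which is more than the majority can tolerate. Finally, we repeat the construction over many levels, so that almost all members of a camp are close to its average.

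We begin with the links. Fix a prime $q$ and put
\[n=q^2,\qquad \beta=\Bigl(\frac{3}{2q}\Bigr)^{1/3}.\]
If $Y$ and $Z$ are disjoint copies of $\mathbb F_q^2$, we call $(y_1,y_2)\in Y$ and $(z_1,z_2)\in Z$ \emph{linked} if $y_2+z_2=y_1z_1$. This is the incidence relation between points and non-vertical lines. Every element is linked to exactly $q$ elements of the other side. Two distinct elements of $Y$ are linked to at most one common element of $Z$, as one sees by subtracting their equations.

\begin{lemma}\label{lem:links}
Let $\rhd$ be a linear order on $Y\cup Z$. Let $I$ be the number of pairs $(y,z)\in Y\times Z$ with $z\rhd y$, and let $I_{\mathrm{link}}$ be the number of linked pairs among them. Then $I_{\mathrm{link}}\le(I+\beta n^2)/q$.
\end{lemma}

\begin{proof}
For $z\in Z$ and $r\in\{0,\dots,n\}$, let $d_z(r)$ count how many of the $r$ lowest elements of $Y$ are linked to $z$. The two properties above give $\sum_z d_z(r)=qr$ and $\sum_z d_z(r)^2\le qr+r^2$. Hence $\Delta_z(r)=d_z(r)/q-r/n$ satisfies
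\begin{equation}\label{eq:var}
\frac1n\sum_{z}\Delta_z(r)^2\le\frac{qr+r^2}{n^2}-\frac{r^2}{n^2}=\frac{r}{qn}.
\end{equation}
Let $r_z$ be the number of elements of $Y$ below $z$, and let $s_z=\max\{0,\Delta_z(r_z)\}$. We have $\Delta_z(r+1)\ge\Delta_z(r)-1/n$ and $\Delta_z(n)=0$. Therefore
\[\frac1n\sum_{r=0}^{n-1}\Delta_z(r)^2\ge\frac1n\sum_{j\ge0}\max\{0,s_z-j/n\}^2\ge\int_0^{s_z}(s_z-x)^2\,dx=\frac{s_z^3}{3}.\]
Averaging over $z$ and using \eqref{eq:var} yields $\frac1n\sum_z s_z^3\le\frac3{2q}$. By Jensen's inequality, $\frac1n\sum_z s_z\le\beta$. Since $I=\sum_z r_z$, we conclude that
\[I_{\mathrm{link}}=\sum_z d_z(r_z)\le q\sum_z\Bigl(\frac{r_z}{n}+s_z\Bigr)\le\frac Iq+qn\beta=\frac{I+\beta n^2}{q}.\qedhere\]
\end{proof}

\paragraph{Layered profiles.}
Fix $k\ge2$, positive integers $N_1,\dots,N_k$, and $m\ge n\sum_t N_t$. We arrange the candidates in $k$ \emph{levels} and a \emph{tail}. Level $t$ consists of $n$ \emph{blocks} of $N_t$ candidates each, and its blocks are indexed by $\mathbb F_q^2$. The tail contains the remaining candidates, if any. Each block and the tail have a fixed internal order. Two blocks in consecutive levels are linked if their indices are linked.

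Let $\omega=(\omega_1,\dots,\omega_k)$, where the $\omega_t$ are independent and $\omega_t$ is a uniformly random order of the blocks of level $t$. We derive two rankings from $\omega$.
\begin{itemize}
\item The \emph{plain} ranking $\succ_\omega$ lists the blocks of level $1$ in the order $\omega_1$, then those of level $2$ in the order $\omega_2$, and so on. It ends with the tail.
\item The \emph{twisted} ranking $\succ'_\omega$ arises from $\succ_\omega$ as follows. For every $t<k$, if the last block of $\omega_t$ is linked to the first block of $\omega_{t+1}$, these two adjacent blocks trade places.
\end{itemize}
Since $n\ge2$, no block takes part in two trades.

Call a pair of candidates \emph{free} if they lie in different blocks of the same level, and \emph{linked} if they lie in linked blocks. Put
\[B=\binom n2\sum_{t=1}^kN_t^2,\qquad W=n^2\sum_{t=1}^{k-1}N_tN_{t+1},\qquad D=B+\frac Wq.\]
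There are $B$ free pairs and $W/q$ linked pairs. We will always choose the parameters so that $D\le K/2$.

The \emph{layered profile} is $R=S^++S^-$. The majority $S^+$ is the distribution of $\succ'_\omega$, scaled to size $1-D/K$. The minority $S^-$ is the distribution of the reverse of $\succ_\omega$, scaled to size $D/K$. The members of each camp agree on all $K-D$ pairs that are neither free nor linked. Thus $S^+$ is $(K-D)$-cohesive and $S^-$ is $D$-cohesive.

Given a lottery $p$, define
\[X(\omega)=\swap(\succ_\omega,p),\qquad X'(\omega)=\swap(\succ'_\omega,p).\]
The minority ranking derived from $\omega$ has utility $X(\omega)$, and the majority ranking has utility $K-X'(\omega)$. So the minority asks for $X\ge D$ and the majority for $X'\le D$. The next lemma shows that one of these demands fails on average.

\begin{lemma}\label{lem:gap}
Suppose that $\Gamma=(1-2\beta-2/q)W-B$ is positive. Then every lottery satisfies
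\[\E X\le D-\frac{\Gamma}{2q^5}\qquad\text{or}\qquad\E X'\ge D+\frac{\Gamma}{2q^5}.\]
\end{lemma}

\begin{proof}
All plain rankings agree on the pairs that are not free. Call such a pair \emph{inverted} if the output orders it the other way. Let $J$ be the expected number of inverted pairs under $p$, and let $J_{\mathrm{link}}$ be the expected number of inverted linked pairs. A free pair appears in $\succ_\omega$ in either order with probability $\frac12$, so
\begin{equation}\label{eq:plain}
\E X=\frac B2+J.
\end{equation}
Two given linked blocks in levels $t$ and $t+1$ trade places with probability $1/n^2$. This trade changes the distance to an output ranking by $N_tN_{t+1}$ minus twice the number of inverted pairs between the two blocks. Summing over all pairs of linked blocks gives
\begin{equation}\label{eq:twist}
\E X'-\E X=\frac1{n^2}\Bigl(\frac Wq-2J_{\mathrm{link}}\Bigr).
\end{equation}
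Next, fix $t<k$. Draw a ranking from $p$, and independently draw a uniformly random candidate from each block of levels $t$ and $t+1$. Apply Lemma~\ref{lem:links} to the induced order on these $2n$ candidates. Taking expectations, multiplying by $N_tN_{t+1}$, and summing over $t$, we obtain
\begin{equation}\label{eq:link}
J_{\mathrm{link}}\le\frac{J+\beta W}{q}.
\end{equation}
Since $qn^2=q^5$, equations \eqref{eq:plain}--\eqref{eq:link} give
\[\E X'-\E X\ge\frac{(1-2\beta)W+B-2\,\E X}{q^5}=\frac{\Gamma-2(\E X-D)}{q^5}.\]
Equivalently, $\E X'-D\ge(1-2/q^5)(\E X-D)+\Gamma/q^5$. If $\E X-D>-\Gamma/(2q^5)$, then the right-hand side is at least $\Gamma/(2q^5)$.
\end{proof}

EJR concerns the best-off member of a group, so a bound on averages does not yet contradict it. We close this gap by removing the few lucky members of the deprived camp.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $q=199$, so that $\beta<\frac15$. Let $k$ be a multiple of $160q$, and put
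\[g=\frac{k}{160q},\qquad\theta=\exp\Bigl(-\frac{2g^2}{kn^4}\Bigr).\]
The number $\theta$ decreases exponentially in $k$. We can therefore fix $k$ so large that $\theta\le g/(2k^2n^2)$. Set $m_0=kn$ and $\varepsilon=g/(k^2n^2)$.

Given $m\ge m_0$, consider the layered profile with $N_1=\dots=N_k=N=\lfloor m/(kn)\rfloor$. From $knN\le m\le2knN$ we get $\frac14k^2n^2N^2\le K\le2k^2n^2N^2$. Hence $gN^2<D\le kn^2N^2\le K/2$, and
\begin{equation}\label{eq:consts}
\theta K\le gN^2,\qquad\varepsilon K\le2gN^2.
\end{equation}
Moreover, $1-2\beta-2/q>0.58$ and $k\ge20$, so
\[\Gamma\ge\Bigl(0.58(k-1)-\frac k2\Bigr)n^2N^2\ge\frac{kn^2N^2}{20}.\]
It follows that $\Gamma/(2q^5)\ge kN^2/(40q)=4gN^2$.

Now fix a lottery $p$. Changing one coordinate $\omega_t$ affects the relative order of at most $\binom n2$ pairs of blocks within level $t$. In the twisted ranking, it also affects at most two pairs of blocks at each of the two boundaries of this level. By the triangle inequality, $X$ and $X'$ thus change by at most $(\binom n2+4)N^2\le n^2N^2$. By \eqref{eq:mcd}, each of them deviates from its mean by $gN^2$ or more in a given direction with probability at most $\theta$. Lemma~\ref{lem:gap} leaves two cases.

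\emph{Case 1: $\E X\le D-4gN^2$.} Let $S$ be the restriction of $S^-$ to the rankings with utility at most $D-3gN^2$, and let $\ell=D-gN^2$. By \eqref{eq:consts}, we have $|S|\ge D/K-\theta\ge\ell/K$.

\emph{Case 2: $\E X'\ge D+4gN^2$.} Let $S$ be the restriction of $S^+$ to the rankings with utility at most $K-D-3gN^2$, and let $\ell=K-D-gN^2$. By \eqref{eq:consts}, we have $|S|\ge1-D/K-\theta\ge\ell/K$.

In both cases, $\ell$ is a positive integer and the members of $S$ agree on at least $K-D\ge\ell$ pairs. So $S$ is $\ell$-cohesive, and each of its members has utility at most $\ell-2gN^2\le\ell-\varepsilon K$.
\end{proof}

\begin{remark}
The weights are rational, so the theorem applies to ordinary electorates of equally weighted voters. The number of distinct input rankings is bounded independently of $m$. The core also remains empty if deviations must be transitive. Indeed, the common pairs of a group form a partial order, and deleting cover relations one at a time leads to a partial order with exactly $\ell$ pairs.
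\end{remark}

\begin{remark}\label{rem:size}
We have not optimized the constants, and the proof gives an $m_0$ of roughly $10^{34}$. Proposition~\ref{prop:lottery} below shows that the theorem is false for $\varepsilon>0.03$.
\end{remark}

\section{The Anchored Shuffle Rule and Approximate EJR}

We next design an SWF that comes close to EJR. It picks one input ranking as an \emph{anchor} and perturbs it just enough to satisfy the rankings that oppose the anchor. Throughout, let
\[\eta=\frac1{\lfloor m^{1/5}\rfloor},\qquad v({\succ},\tau)=\frac{2u({\succ},\tau)}{K}-1\in[-1,1].\]
For an anchor $\tau$ and a \emph{strength} $\lambda\in[0,1]$, the \emph{target} of a ranking $\succ$ is
\[\phi_{\tau,\lambda}({\succ})=\frac{1+\lambda v({\succ},\tau)}{2}.\]
This is its expected utility, divided by $K$, for a suitable lottery between $\tau$ and the reverse of $\tau$. We first show that a single ranking can essentially meet almost all targets.

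\begin{lemma}\label{lem:round}
There is a deterministic polynomial-time algorithm that takes a profile, a ranking $\tau$, and a rational $\lambda\in[0,1]$, and returns a ranking $\rhd$ with the following property. If $m$ exceeds an absolute constant, the input rankings that violate
\begin{equation}\label{eq:round}
u({\succ},\rhd)\ge(1-\eta)\Bigl(\phi_{\tau,\lambda}({\succ})+\frac\eta2\Bigr)K
\end{equation}
have total weight less than $1/K$.
\end{lemma}

\begin{proof}
Let $\tau=x_1,\dots,x_m$. For $i=1,\dots,m$, independently put $x_i$ in the highest vacant position with probability $\frac12(1+(1-\eta)\lambda)$, and in the lowest vacant position otherwise. For $i<j$, we have $x_i\rhd x_j$ exactly if $x_i$ was put in the highest vacant position. Thus
\[\E\,u({\succ},\rhd)=\frac{1+(1-\eta)\lambda v({\succ},\tau)}2\,K=(1-\eta)\phi_{\tau,\lambda}({\succ})K+\frac{\eta K}2,\]
which exceeds the right-hand side of \eqref{eq:round} by $\eta^2K/2$. The $i$-th choice changes the utility by at most $m-i$. By \eqref{eq:mcd}, a given ranking therefore violates \eqref{eq:round} with probability at most $\exp(-\Omega(\eta^4m))=\exp(-\Omega(m^{1/5}))$. For large $m$, the expected weight of the violating rankings is hence less than $1/K$.

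The algorithm fixes the choices one at a time, always minimizing the conditional expectation of this weight. Each utility is a sum of $m$ independent integer variables with values in $\{0,\dots,m\}$. So the required probabilities can be computed exactly in polynomial time by dynamic programming.
\end{proof}

We call the input rankings that violate \eqref{eq:round} \emph{exceptional}. It remains to choose the strength and the anchor.

For an anchor $\tau$, let $w_\tau(a)$ be the total weight of the rankings with $v({\succ},\tau)\le a$. Define $\lambda(\tau)$ as the largest $\lambda\in[0,1]$ such that
\begin{equation}\label{eq:strength}
\phi_{\tau,\lambda}({\succ})\ge\min\bigl\{w_\tau(v({\succ},\tau)),\tfrac12\bigr\}\qquad\text{for every input ranking }{\succ}.
\end{equation}
These constraints are linear in $\lambda$ and hold for $\lambda=0$. Only those with $v({\succ},\tau)<0$ restrict $\lambda$. We write $\phi_\tau=\phi_{\tau,\lambda(\tau)}$. Applying \eqref{eq:strength} to a member that maximizes $v(\cdot,\tau)$ shows that
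\begin{equation}\label{eq:minor}
\text{every group $S$ has a member with }\phi_\tau({\succ})\ge\min\{|S|,\tfrac12\}.
\end{equation}

To compare anchors without searching for cohesive groups, we use a one-dimensional relaxation of cohesiveness. A group $S$ is \emph{$\ell$-narrow} for $\tau$ if $|S|\ge\ell/K$ and the values $v({\succ},\tau)$ of its members lie in an interval of length $2(1-\ell/K)$. By the triangle inequality, an $\ell$-cohesive group is $\ell$-narrow for every anchor. We say that $\tau$ \emph{serves} $\ell$ if every group that is $\ell$-narrow for $\tau$ has a member with $\phi_\tau({\succ})\ge\frac89\cdot\frac\ell K$. The \emph{score} of $\tau$ is the largest $L\in\{0,\dots,K\}$ such that $\tau$ serves all of $1,\dots,L$.

The \emph{Anchored Shuffle rule} (\as) selects an input ranking $\tau$ of maximum score. It then returns the ranking that Lemma~\ref{lem:round} produces for $\tau$ and $\lambda(\tau)$.

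This takes polynomial time. Indeed, $\tau$ fails to serve $\ell$ if and only if there is an input ranking $\succ$ with $\phi_\tau({\succ})<\frac89\cdot\frac\ell K$ such that the rankings with values in $[v({\succ},\tau)-2(1-\ell/K),\,v({\succ},\tau)]$ have total weight at least $\ell/K$. The main step of the analysis is to show that a good anchor exists.

\begin{lemma}\label{lem:anchor}
If the profile contains an $L$-cohesive group, then some input ranking has score at least $L$.
\end{lemma}

\begin{proof}
By \eqref{eq:minor}, every anchor serves all $\ell\le K/2$. We may thus assume that $\alpha=L/K>\frac12$. Let $S^*$ be an $L$-cohesive group, scaled down to size exactly $\alpha$. Two independent draws from $S^*/\alpha$ agree on at least $L$ pairs with certainty, and on each other pair with probability at least $\frac12$. The expectation of $v$ for these two draws is therefore at least $\alpha$. Consequently, some member $\tau$ of $S^*$ satisfies
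\begin{equation}\label{eq:central}
\sum_{\succ}S^*({\succ})\,v({\succ},\tau)\ge\alpha^2.
\end{equation}
We abbreviate $v({\succ})=v({\succ},\tau)$ and $\lambda=\lambda(\tau)$. By cohesiveness, all members of $S^*$ have $v({\succ})\ge2\alpha-1>0$.

Let $x=\ell/K\in(\frac12,\alpha]$, let $S$ be $\ell$-narrow for $\tau$, and let $V$ be the largest value of $v$ among the members of $S$. We must show that $\frac12(1+\lambda V)\ge\frac89x$. As $x+\alpha>1$, the groups $S$ and $S^*$ share a member, so
\[V\ge2\alpha-1\ge2x-1>0.\]
This settles the case $\lambda=1$. If $\lambda<1$, then \eqref{eq:strength} is tight for some input ranking with value $-b$, where $0<b\le1$. Put $y=w_\tau(-b)$. No member of $S^*$ contributes to $y$, so $y\le1-\alpha\le1-x<\frac12$. Tightness now gives
\begin{equation}\label{eq:tight}
\lambda b=1-2y\ge2x-1.
\end{equation}

\emph{Case 1: Some member of $S$ has value at most $-b$.} Narrowness gives $V+b\le2(1-x)$, and hence $0<b\le3-4x$. By \eqref{eq:tight},
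\[\frac{1+\lambda V}2\ge\frac12\Bigl(1+\frac{(2x-1)^2}{3-4x}\Bigr)=\frac{2(1-x)^2}{3-4x}\ge\frac89x.\]
The last step holds because $9(1-x)^2-4x(3-4x)=(5x-3)^2$.

\emph{Case 2: All members of $S$ have values in $(-b,V]$.} Then the rankings with value above $V$ have total weight at most $e=1-x-y\ge0$. By \eqref{eq:tight}, we also have $\lambda\ge1-2y=2x-1+2e$. We claim that
\begin{equation}\label{eq:claim}
\lambda V\ge x(2x-1).
\end{equation}
If $2e\ge1-x$, then $\lambda\ge x$ and the claim follows. So let $2e<1-x$, which implies $e<\frac14<x^2$. Inequality \eqref{eq:central} yields $\alpha^2\le\alpha V+e(1-V)$, that is,
\[V\ge1-(1-\alpha)\frac{\alpha}{\alpha-e}\ge1-(1-x)\frac{x}{x-e}=\frac{x^2-e}{x-e}.\]
Here we used that both $1-\alpha$ and $\alpha/(\alpha-e)$ are non-increasing in $\alpha$. Now \eqref{eq:claim} follows from
\begin{align*}
(2x-1+2e)(x^2-e)-x(2x-1)(x-e)&=e\bigl(2x^2-(2x-1)(1-x)-2e\bigr)\\
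&\ge e\bigl(2x^2-2x(1-x)\bigr)\ge0.
\end{align*}
Finally, \eqref{eq:claim} and $1+2x^2\ge2\sqrt2\,x$ give $\frac12(1+\lambda V)\ge(\sqrt2-\frac12)x>\frac89x$.
\end{proof}

\begin{theorem}\label{thm:as}
The Anchored Shuffle rule runs in polynomial time. For all sufficiently large $m$, its output $\rhd$ has the following properties for every profile.
\begin{enumerate}
\item For every positive integer $\ell\le(\frac12-\eta)K$, each group of size at least $\ell/K$ has a member with utility at least $\ell$. In particular, no group of size at most $\frac12-\eta$ blocks $\rhd$.
\item The ranking $\rhd$ satisfies $\frac89(1-\eta)$-EJR.
\end{enumerate}
\end{theorem}

\begin{proof}
We have already discussed the running time. Let $m$ be so large that Lemma~\ref{lem:round} applies and $\eta^2K\ge2$. Let $\tau$ be the chosen anchor, and let $S$ be a group with $|S|\ge\ell/K$. Deleting the exceptional rankings from $S$ leaves a group $S'$ with $|S'|>(\ell-1)/K$.

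If $\ell\le(\frac12-\eta)K$, then \eqref{eq:minor} gives a member of $S'$ with target at least $(\ell-1)/K$. By \eqref{eq:round}, its utility is at least
\[(1-\eta)\Bigl(\ell-1+\frac{\eta K}2\Bigr)\ge\ell-1-\eta\ell+\frac{\eta(1-\eta)K}2\ge\ell-1+\frac{\eta^2K}2\ge\ell.\]
Taking $\ell=|T|$ for a non-empty deviation $T$ gives the statement about blocking.

Now let $S$ be $\ell$-cohesive, for an arbitrary $\ell$. We claim that some member of $S'$ has target at least $\frac89(\ell-1)/K$. This is trivial for $\ell=1$. For $\ell\ge2$, the group $S'$ is $(\ell-1)$-cohesive, and $\tau$ serves $\ell-1$ by Lemma~\ref{lem:anchor}. By \eqref{eq:round}, this member has utility at least $(1-\eta)(\frac89(\ell-1)+\eta K/2)\ge\frac89(1-\eta)\ell$.
\end{proof}

\begin{remark}
The output of \as{} may contradict a comparison on which all input rankings agree. Exchanging the positions of the two candidates then raises the utility of every input ranking. At most $K$ such exchanges therefore give a ranking that respects all unanimous comparisons and keeps the guarantees of Theorem~\ref{thm:as}.
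\end{remark}

\section{Average Utilities, Lotteries, and the Core}

Theorem~\ref{thm:as} suggests that the obstacle to proportionality lies in the claims of majorities. For the \emph{average utility} $\frac1{|S|}\sum_\succ S({\succ})u({\succ},\rhd)$ of a group $S$, we can make this precise.

\begin{theorem}\label{thm:avg}
Let $\alpha\in(0,1]$. The following statement holds if and only if $\alpha\le\frac12$. There is a function $f(m)=o(m^2)$ such that every profile admits a ranking that gives each $\ell$-cohesive group with $\ell\le\alpha K$ an average utility of at least $\ell-f(m)$.
\end{theorem}

\begin{proof}
Let $\alpha\le\frac12$, let $m$ be large, and apply Lemma~\ref{lem:round} with $\lambda=0$. All non-exceptional rankings obtain a utility of at least $(1-\eta^2)K/2$. They make up at least a $1-1/\ell$ fraction of any group of size at least $\ell/K$. For $\ell\le K/2$, the average utility is thus at least $(1-\eta^2)(\ell-1)\ge\ell-1-\eta^2K$.

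For $\alpha>\frac12$, we use layered profiles with three levels. The fraction $(1+2r^2)/(1+2r)^2$ is below $\frac12$ for all $r\ge1$ and tends to $\frac12$. Fix an integer $r\ge1$ for which it exceeds $1-\alpha$. Then fix a prime $q$ so large that $(2\beta+2/q)(r+r^2)\le\frac14$ and
\[d=\frac{(1-1/n)(1+2r^2)+2(r+r^2)/q}{(1+2r)^2}\in\Bigl(1-\alpha,\frac12\Bigr).\]
Let $N=\lfloor m/(n(1+2r))\rfloor$ and $(N_1,N_2,N_3)=(N,rN,rN)$. Then
\[W=(r+r^2)n^2N^2,\qquad B=\tfrac12(1-1/n)(1+2r^2)n^2N^2.\]
Hence $D/K\to d$ as $m\to\infty$, and $D\le K-D\le\alpha K$ for large $m$. Moreover, $\Gamma\ge(r-\frac12-\frac14)n^2N^2=\Omega(m^2)$. By Lemma~\ref{lem:gap}, every ranking leaves the $D$-cohesive group $S^-$ or the $(K-D)$-cohesive group $S^+$ with an average utility that is $\Omega(m^2)$ below its entitlement.
\end{proof}

Since Theorem~\ref{thm:main} also covers lotteries, it is natural to ask how close they can get to EJR. The next bound holds for every number of candidates and has no error term.

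\begin{proposition}\label{prop:lottery}
Every profile admits a lottery that satisfies $0.97$-EJR.
\end{proposition}

\begin{proof}
If no group is $\ell$-cohesive for an $\ell>K/2$, the uniform lottery satisfies EJR. Otherwise, let $L$ be maximal such that an $L$-cohesive group $S^*$ exists, and put $\alpha=L/K>\frac12$.

Encode rankings as vectors in $\{-1,1\}^K$, with one coordinate for each pair of candidates. Normalize the inner product and the $1$-norm by the factor $1/K$, so that $v$ is the inner product. Let $\mu$ be the point of minimum Euclidean norm in the convex hull of the members of $S^*$. By minimality, $\langle\mu,{\succ}\rangle\ge\langle\mu,\mu\rangle$ for every member $\succ$ of $S^*$. For every ranking, we have $\langle\mu,{\succ}\rangle\ge-\|\mu\|_1$.

By cohesiveness, we can fix $L$ coordinates of $\mu$ that equal $\pm1$. Let $s$ be the mean absolute value of the other coordinates, with $s=0$ if there are none. Then $\|\mu\|_1=\alpha+(1-\alpha)s$ and $\langle\mu,\mu\rangle\ge\alpha+(1-\alpha)s^2$. For $\kappa=2\sqrt\alpha/(1+\sqrt\alpha)$, we have $\alpha(1-\kappa)=(1-\alpha)\kappa^2/4$, and so
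\[\langle\mu,\mu\rangle-\kappa\|\mu\|_1\ge(1-\alpha)(s-\kappa/2)^2\ge0.\]
Both $\mu$ and $-\mu$ are means of lotteries, and $0<2\alpha-1\le\|\mu\|_1$. Thus some lottery $p$ has mean $(2\alpha-1)\mu/\|\mu\|_1$. It gives every ranking a utility of at least $(1-\alpha)K$. Every member of $S^*$ satisfies
\[\frac{u({\succ},p)}K\ge\frac{1+\kappa(2\alpha-1)}2=\alpha-\frac{(2\alpha-1)(1-\alpha)}{2(1+\sqrt\alpha)^2}\ge\alpha-\frac{3-2\sqrt2}{3+2\sqrt2}\,\alpha>0.97\alpha.\]
Here we used $(2\alpha-1)(1-\alpha)\le(3-2\sqrt2)\alpha$ and $\alpha\ge\frac12$.

Now consider an $\ell$-cohesive group. If it shares a member with $S^*$, we are done because $\ell\le\alpha K$. If not, its size is at most $1-\alpha$, so all of its members have utility at least $(1-\alpha)K\ge\ell$.
\end{proof}

Lastly, the shuffle also approximates the core. Here the anchor need not be an input ranking, so we claim only existence.

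\begin{proposition}\label{prop:core}
For all sufficiently large $m$, every profile admits a ranking in the $\frac23(1-\eta)$-core.
\end{proposition}

\begin{proof}
We first find $\tau$ and $\lambda$ such that, for every group $S$ and every ranking $\rhd'$, some member of $S$ satisfies
\begin{equation}\label{eq:core}
\phi_{\tau,\lambda}({\succ})\ge\tfrac23\min\{|S|,\,u({\succ},\rhd')/K\}.
\end{equation}
Let $G(\tau)$ be the set of rankings with $u({\succ},\tau)\ge\frac34K$. If $G(\tau)$ has weight below $\frac34$ for every ranking $\tau$, take $\lambda=0$. All targets then equal $\frac12$. Every group has size below $\frac34$ or has a member outside $G(\rhd')$, so \eqref{eq:core} holds.

Otherwise, take a ranking $\tau$ for which $G(\tau)$ has weight at least $\frac34$, and let $\lambda=\frac23$. All targets are at least $\frac16$, and those in $G(\tau)$ are at least $\frac23$. Every group has a member in $G(\tau)$ or has size at most $\frac14$, so \eqref{eq:core} holds again.

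Let $\rhd$ be the ranking given by Lemma~\ref{lem:round}, and let $T\subseteq A(\rhd')$ be a non-empty deviation of a group $S$. Deleting the exceptional rankings leaves a group of size more than $(|T|-1)/K$. By \eqref{eq:core}, one of its members has $\phi_{\tau,\lambda}({\succ})K\ge\frac23(|A({\succ})\cap T|-1)$. For large $m$ we have $\eta K\ge2$, and \eqref{eq:round} gives $u({\succ},\rhd)\ge\frac23(1-\eta)|A({\succ})\cap T|$.
\end{proof}

\section{Conclusion}

In rank aggregation, the boundary of what can be guaranteed runs between PJR and EJR. The former is always satisfiable \citep{Led25}, while transitivity makes the latter impossible by a constant factor, even for lotteries. In particular, the existence of the core in committee elections does not carry over to rankings. The loss is nevertheless limited: with many candidates, one can efficiently give minorities their full share and cohesive majorities almost $\frac89$ of theirs.

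Three questions remain. Firstly, we do not know the optimal approximation factors for EJR and the core, nor whether they differ between rankings and lotteries. Secondly, our counterexample and our guarantees for single rankings need many candidates. It would be valuable to find the smallest $m$ for which EJR can fail, and to obtain good approximations for small $m$. Thirdly, Theorem~\ref{thm:as} does not give exact PJR for large groups, so one may ask for an SWF that combines PJR with a factor close to $1$ for EJR.

\end{document}
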